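# The first variation of the principal kinematic formula, via small convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solanes proved that the first variation of the principal kinematic formula of a Riemannian isotropic space is given by the additive kinematic formula for the surface area measure of its tangent space. We give a short elementary proof. It suffices to check the identity on small convex bodies. For these, the kinematic integral is the volume of a set of motions, and its variation follows from one injective change of variables.

## 1. Introduction

### Setting

We use the conventions of [S]. Let $M$ be a connected Riemannian $n$-manifold. Let $G$ be a Lie group of isometries acting transitively on the unit sphere bundle $\pi:SM\to M$, with compact isotropy group $H$ at a point $o$. Put $F=T_oM$ and fix a unit vector $e\in F$. Let $W=e^\perp$, let $K\subset H$ be the stabilizer of $e$, and let $\sigma$ be the volume of the unit sphere $S(F)$.

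The groups $H$ and $K$ carry their Haar probability measures. The Haar measure $dg$ is normalized so that $g\mapsto go$ pushes it to the Riemannian volume. It is bi-invariant. (The element that reverses a geodesic from $o$ to $go$ at its midpoint lies in $gH$, and so does its inverse. Hence the modular function equals $1$ at $g$.)

The Levi-Civita connection splits $T_\xi SM=T_{\pi\xi}M\oplus\xi^\perp$. In this splitting a unit vector field $\nu$ has differential
$$d\nu(v)=(v,\nabla_v\nu).\tag{1}$$

A *polyhedron* is a compact submanifold with corners $P\subset M$, and $N(P)\subset SM$ is its cycle of outer unit normals. Forms $\omega\in\Omega^{n-1}(SM)$ and $\eta\in\Omega^n(M)$, twisted by the orientation bundle of $M$ if necessary, define a *curvature measure*
$$[\omega,\eta](P,U)=\int_{N(P)\cap\pi^{-1}U}\omega+\int_{P\cap U}\eta .$$
Taking $U=M$ gives the *valuation* $\operatorname{glob}[\omega,\eta]$. The *first variation* of a valuation $\mu$ is the curvature measure $\delta\mu=[\beta,0]$ such that
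$$\frac{d}{dt}\Big|_{0}\mu(\phi_tP)=\int_{N(P)}\langle X(\pi\xi),\xi\rangle\,\beta\tag{2}$$
whenever $\phi_t$ is the flow of a vector field $X$ [BF, F2].

An *area measure* assigns to each convex body $C\subset F$ the measure
$$\Phi(C,U)=\int_{N(C)\cap(F\times U)}\omega,\qquad U\subset S(F),$$
where $\omega$ is a translation-invariant $(n-1)$-form on $SF=F\times S(F)$. Put $r\Phi(C,U)=\Phi(-C,-U)$.

If $\Phi$ is $H$-invariant, we average $\omega$ to make it $H$-invariant. There is then a unique $G$-invariant form $\tilde\omega$ on $SM$ that agrees with $\omega$ on $T_eSM=F\oplus W=T_{(0,e)}SF$. The natural inclusion of invariant area measures into invariant curvature measures is $\rho\Phi=[\tilde\omega,0]$.

Finally, put
$$\mathbf k(\chi)(A,B)=\int_G\chi(A\cap gB)\,dg,$$
$$\mathbf A(S_{n-1})(C,U,L,V)=\int_HS_{n-1}(C+hL,\,U\cap hV)\,dh,$$
where $\chi$ is the Euler characteristic and $S_{n-1}$ is the surface area measure. The first expression is a finite sum of tensor products of $G$-invariant valuations [F1]. The second is a finite sum of tensor products of $H$-invariant area measures [Wa].

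**Theorem** (Solanes [S, Theorem 1]). *For every isotropic space $(M,G)$,*
$$(\delta\otimes\mathrm{id})\,\mathbf k(\chi)=\bigl(\rho\otimes(\operatorname{glob}\circ\rho\circ r)\bigr)\,\mathbf A(S_{n-1}).$$

### Previous work

The only proof I know is the one in [S]. It has four steps.

1. A contact measure is constructed from a form on $SM\times SM$, obtained by fibre integration.
2. It is related to $\mathbf k(\chi)$ through oriented intersection numbers of normal cycles and Fu's Morse theory on polyhedra. A variant uses Fu's description of kinematic valuations [F2] instead.
3. In flat space it is identified with Firey's contact measure [Fi], and then with $\mathbf A(S_{n-1})$ by extending a theorem of Schneider [Sc] from $O(n)$ to $H$.
4. The form is computed, which gives a transfer principle between $F$ and $M$.

Bernig [B] gave another approach to the Hermitian formulas that [S] derives from the Theorem. That approach concerns flat space.

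### What is new

The new point is to reduce both variables to small convex bodies before computing anything. Then $\chi(A\cap gB)$ is $0$ or $1$, and each relevant motion has exactly one contact point. The signed intersection theory is replaced by the ordinary change of variables formula, and the flat side is read off from ellipsoids.

The proof needs no contact measure, Morse theory, intersection numbers or fibre integration of forms, and it does not use Schneider's theorem. From integral geometry it takes only the facts quoted above, which are needed to state the Theorem. No result of [S] is used.

Several ingredients have precedents. The determinant (4) below is Teufel's contact density (see [S, Corollary 10]). The Jacobian computation in Lemma 3 is of the classical kind found in [H] and [S, Proposition 9]. Describing a Euclidean motion by nearest points is the idea behind [Fi, Sc]. The linear algebra in Lemma 2(a) resembles a lemma of Bernig [Kn, Lemma 4.14]. The shrinking argument in Lemma 2(b) comes from [BF, F2].

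## 2. The flat side

Let $A$ be a smooth domain in $M$ or $F$, with outer unit normal $\nu_A$. For $x\in\partial A$, choose a motion $a$, in $G$ or $H\ltimes F$ respectively, with $ae=\pm\nu_A(x)$. Pull the shape operator back to $W$:
$$S_A^\pm(x)=a^{-1}\circ(\nabla\nu_A)_x\circ a .$$
This symmetric operator is well defined up to conjugation by $K$. If $j\in H$ satisfies $je=-e$, we may take $S_A^-=j^{-1}S_A^+j$.

Let $\Phi$ be an invariant area measure with invariant form $\omega$. Complete $e$ to a positive orthonormal basis $e,e_1,\dots,e_{n-1}$. For symmetric operators $S$ on $W$, define the $K$-invariant polynomial
$$P_\Phi(S)=\omega_{(0,e)}\bigl((e_1,Se_1),\dots,(e_{n-1},Se_{n-1})\bigr).$$
By (1), $\nu_A$ pulls back both $\omega$ (in $F$) and $\tilde\omega$ (in $M$) to $P_\Phi(S_A^+(x))\,dx$.

For a smooth convex body $L\subset F$, the body $-L$ has at $-y$ the normal $-\nu_L(y)$ and the same shape operator as $L$ at $y$. Thus $S^+_{-L}(-y)=S_L^-(y)$, which gives $P_{r\Phi}(T)=P_\Phi(j^{-1}Tj)$. So for smooth domains $A,B\subset M$,
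$$\rho\Phi(A,dx)=P_\Phi(S_A^+(x))\,dx,\qquad \rho r\Phi(B,dy)=P_\Phi(S_B^-(y))\,dy .\tag{3}$$

Define
$$D(S,T)=\frac1\sigma\int_K\det(S+kTk^{-1})\,dk .\tag{4}$$
This polynomial is invariant under conjugation by $K$ in each variable separately.

**Lemma 1.** *If $\mathbf A(S_{n-1})=\sum_i\Phi_i\otimes\Psi_i$, then $\sum_iP_{\Phi_i}(S)P_{\Psi_i}(T)=D(S,T)$.*

*Proof.* Let $C,L\subset F$ be ellipsoids. For $a\in H$, let $S_a$ be the shape operator of $C$ at the point with outer normal $ae$, pulled back to $W$ by $a$. Define $T_b$ in the same way for $L$.

The Gauss map of $C$ has Jacobian $\det S_a$, so $\Phi_i(C,\cdot)$ has density $P_{\Phi_i}(S_a)/\det S_a$ at $ae$. The same applies to $\Psi_i$ and $L$. Hence
$$\mathbf A(S_{n-1})(C,U,L,V)=\sigma^2\iint_{ae\in U,\ be\in V}\frac{\sum_iP_{\Phi_i}(S_a)P_{\Psi_i}(T_b)}{\det S_a\,\det T_b}\,da\,db .\tag{5}$$

Inverse shape operators are Hessians of support functions, so they add under Minkowski addition. With $b=h^{-1}a$, the density of $S_{n-1}(C+hL,\cdot)$ at $ae$ is therefore
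$$\det(S_a^{-1}+T_b^{-1})=\frac{\det(S_a+T_b)}{\det S_a\,\det T_b}.$$
Integrating over $U\cap hV$ and then over $h$ gives
$$\mathbf A(S_{n-1})(C,U,L,V)=\sigma\iint_{ae\in U,\ be\in V}\frac{\det(S_a+T_b)}{\det S_a\,\det T_b}\,da\,db .$$
Replace $b$ by $bk^{-1}$ and average over $k\in K$. The numerator becomes $\sigma D(S_a,T_b)$.

The resulting integrand and that of (5) are continuous functions of $(ae,be)$, and $U,V$ are arbitrary. So the identity holds at $(S_a,T_b)$. Ellipsoids realize all pairs of positive definite operators, and both sides are polynomials. ∎

## 3. Small convex bodies suffice

Call a subset of $M$ *convex* if any two of its points are joined by a unique shortest geodesic of $M$, and this geodesic lies in the set. Intersections of convex sets are convex. A nonempty compact convex set contracts along geodesics to any of its points, so it has $\chi=1$. By Whitehead's classical theorem, small closed balls are convex, and on them the squared distance from the centre has positive definite Hessian.

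A *test function* is a smooth function $u$ on such a ball $O$ satisfying
$$\operatorname{Hess}u>0,\qquad \min u<0,\qquad u>0\ \text{ on }\partial O .$$
These conditions are open in the $C^2$ topology. We call $A=\{u\le0\}$ a *test body*. Small balls are examples.

The only critical point of $u$ is its minimum point. So $A$ is a smooth convex domain, and its shape operator $|\nabla u|^{-1}\operatorname{Hess}u|_{T\partial A}$ is positive definite. For small $|t|$ the sets $A_t=\{u\le t\}$ are also test bodies. Their boundaries move with normal speed $|\nabla u|^{-1}$, so (2) gives
$$\frac d{dt}\Big|_0\mu(A_t)=\int_{\partial A}|\nabla u|^{-1}\,\delta\mu(A,dx).\tag{6}$$

**Lemma 2.**

(a) *Let $\Theta=[\omega,0]$. If $\int_{\partial A}|\nabla u|^{-1}\,\Theta(A,dx)=0$ for every test function $u$, where $A=\{u\le0\}$, then $\Theta=0$.*

(b) *A valuation that vanishes on all test bodies is zero.*

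*Proof.* (a) For smooth $f$ and small $\varepsilon$, the function $u/(1+\varepsilon f)$ is a test function with the same body. It replaces $|\nabla u|^{-1}$ on $\partial A$ by $(1+\varepsilon f)|\nabla u|^{-1}$. Hence $\Theta(A,\cdot)=0$ for every test body $A$. By (1), $\omega$ vanishes on the graph of each shape operator of $A$.

Every $\xi\in SM$ is an outer normal of a small ball. Add to the test function of this ball small functions whose value and gradient vanish at $\pi\xi$. The shape operator at $\pi\xi$ then runs through an open set of symmetric operators on $\xi^\perp$.

The value of $\omega_\xi$ on a graph is polynomial in the operator, so $\omega_\xi$ vanishes on the graphs of all symmetric operators. These graphs form the standard dense chart of the Lagrangian Grassmannian of $\xi^\perp\oplus\xi^\perp$. Tangent planes of normal cycles belong to this Grassmannian, because normal cycles are Legendrian. Thus $\omega$ restricts to zero on every normal cycle.

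(b) Suppose $\mu=\operatorname{glob}[\omega,\eta]$ vanishes on test bodies. By (6) and (a), $\delta\mu=0$. The Bernig–Bröcker kernel theorem [BB] says that such a valuation is a multiple of $\chi$, which gives the claim. For completeness, here is a direct argument.

By the proof of (a), the form $\beta$ in (2) restricts to zero on normal cycles. So $\mu$ is invariant under flows. Work in a normal coordinate ball about a point $x$, and identify unit vectors with cooriented hyperplanes. The homothety $z\mapsto\varepsilon z$ then lifts to $m_\varepsilon(z,v)=(\varepsilon z,v)$ on $\mathbb R^n\times S^{n-1}$. For a polyhedron $P$ in this ball,
$$\mu(P)=\lim_{\varepsilon\to0}\mu(\varepsilon P)=\int_{N(P)}m_0^*\omega=d(P)\int_{S_xM}\omega,$$
where $d(P)$ is the degree of the projection of the cycle $N(P)$ to $S^{n-1}$. A small ball about $x$ has $d=1$ and $\mu=0$. So the last integral vanishes, and $\mu(P)=0$.

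Finally, for any polyhedron $P$, any smooth function $f$ and generic $c$,
$$\mu(P)=\mu(P\cap\{f\le c\})+\mu(P\cap\{f\ge c\})-\mu(P\cap\{f=c\}).$$
Finitely many such cuts reduce $P$ to pieces lying in coordinate balls. ∎

The argument for (a) also shows that $\rho$ is well defined and injective. Each of the conditions $\Phi=0$ and $[\tilde\omega,0]=0$ says that $\omega_{(0,e)}$ vanishes on the Lagrangian subspaces of $W\oplus W$.

## 4. The curved side

**Lemma 3.** *Let $u$ be a test function on $O$ with body $A$, let $B$ be a test body, and put $\mu_B=\mathbf k(\chi)(\cdot,B)$. For $0<t<\min_{\partial O}u$,*
$$\mu_B(A_t)-\mu_B(A)=\int_{A_t\setminus A}\int_{\partial B}D\bigl(S^+_{A_{u(x)}}(x),\,S_B^-(y)\bigr)\,dy\,dx .\tag{7}$$

*Proof.* By convexity, the left side is the Haar measure of
$$E=\{g\in G:\ gB\text{ meets }A_t\text{ but not }A\}.$$
Put $\nu=\nabla u/|\nabla u|$. For $x\in A_t\setminus A$ and $y\in\partial B$, choose $a(x),b(y)\in G$ with
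$$a(x)e=\nu(x),\qquad b(y)e=-\nu_B(y).$$
Smooth choices exist locally, since $p:G\to SM$, $p(g)=ge$, is a fibre bundle. Partition $A_t\setminus A$ and $\partial B$ into finitely many Borel pieces, and use one smooth local choice on each piece. Define
$$\Gamma:(A_t\setminus A)\times\partial B\times K\to G,\qquad \Gamma(x,y,k)=a(x)\,k\,b(y)^{-1}.$$

*Step 1: $\Gamma$ is a bijection onto $E$.* A motion $g$ equals $\Gamma(x,y,k)$ for some $k$ exactly when $gb(y)e=a(x)e$. This means that $gy=x$ and that $\nu(x)$ is the inner normal of $gB$ at $x$.

Let $g\in E$, and let $x$ minimize $u$ on $O\cap gB$. Then $0<u(x)\le t$, so $x$ is interior to $O$ and $\nabla u(x)\ne0$. Hence $x$ lies on $\partial(gB)$, with inner normal $\nu(x)$. So $g$ is in the image of $\Gamma$.

Conversely, let $g=\Gamma(x,y,k)$. Along the geodesic from $x$ to any other point of the convex set $O\cap gB$, the function $u$ has nonnegative initial derivative and positive second derivative. So $x$ is the unique minimum point of $u$ on $O\cap gB$. Hence $g\in E$, and $g$ determines $x$, then $y=g^{-1}x$, and then $k$.

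*Step 2: the Jacobian.* Fix $(x_0,y_0,k_0)$. Let $S$ and $T$ be the shape operators of $A_{u(x_0)}$ at $x_0$ and of $B$ at $y_0$, pulled back by $a(x_0)$ and $b(y_0)$. Put $a_0=a(x_0)$ and $b_0=b(y_0)k_0^{-1}$. Since $dg$ is bi-invariant, $\Gamma$ has the same Jacobian as
$$a_0^{-1}\,\Gamma(x,y,k)\,b_0=\bigl(a_0^{-1}a(x)\bigr)\,\bigl(kk_0^{-1}\bigr)\,\bigl(b_0^{-1}b(y)k_0^{-1}\bigr)^{-1}.$$
Each bracket equals the identity at $(x_0,y_0,k_0)$. So the differential of the product is the sum of the differentials of the first two brackets, minus that of the third.

Let $\mathfrak g$ and $\mathfrak k$ be the Lie algebras of $G$ and $K$. The map $dp$ identifies $\mathfrak g/\mathfrak k$ with $T_eSM=F\oplus W$. By our normalization, $p$ pushes $dg$ to the Riemannian volume times the probability measure on the fibres of $SM$. So the Haar density on $\mathfrak g$ is the product of the density of $dk$ on $\mathfrak k$ and $\sigma^{-1}$ times the Euclidean density on $F\oplus W$.

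The middle bracket maps $T_{k_0}K$ onto $\mathfrak k$ and preserves $dk$. It therefore remains to compute modulo $\mathfrak k$, that is, after applying $p$. The other two brackets become $a_0^{-1}\nu(x)$ and $-b_0^{-1}\nu_B(y)$.

Identify $T_{x_0}M$ with $\mathbb Re\oplus W$ by $a_0$, and $T_{y_0}\partial B$ with $W$ by $b_0$. By (1), the differential modulo $\mathfrak k$ is the following endomorphism of $\mathbb Re\oplus W\oplus W$:
$$\begin{pmatrix}1&0&0\\0&I&-I\\ *&S&k_0Tk_0^{-1}\end{pmatrix}.$$
Its determinant is $\det(S+k_0Tk_0^{-1})$, which is positive because $S$ and $T$ are positive definite. The Jacobian of $\Gamma$ is thus $\sigma^{-1}\det(S+k_0Tk_0^{-1})$.

Apply the change of variables formula on each piece and integrate over $K$. By (4), the result is (7). ∎

## 5. Proof of the Theorem

Write the difference of the two sides as a finite sum $\sum_l\Theta_l\otimes\mu_l$. Here the $\mu_l$ are valuations, and the $\Theta_l$ are linearly independent curvature measures of the form $[\omega,0]$.

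Let $A=\{u\le0\}$ and $B$ be test bodies. Differentiate (7) at $t=0$, using (6) on the left and the coarea formula on the right:
$$\int_{\partial A}|\nabla u|^{-1}\,\delta\mu_B(A,dx)=\int_{\partial A}|\nabla u|^{-1}\int_{\partial B}D\bigl(S_A^+(x),S_B^-(y)\bigr)\,dy\,dx .$$
By Lemma 1 and (3), the right side equals
$$\sum_i\,(\operatorname{glob}\rho r\Psi_i)(B)\int_{\partial A}|\nabla u|^{-1}\,\rho\Phi_i(A,dx).$$
Thus the curvature measure $\sum_l\mu_l(B)\,\Theta_l$ satisfies the hypothesis of Lemma 2(a), and so it is zero. By linear independence, $\mu_l(B)=0$ for every $l$ and every test body $B$. By Lemma 2(b), every $\mu_l$ is zero. ∎

The conclusion is an identity of tensors, so it holds for all polyhedra, with no convexity or size restriction. The proof uses neither the classification of isotropic spaces nor the condition $-\mathrm{id}\in H$. In particular, it covers the exceptional spaces with $G=G_2$ and $G=\mathrm{Spin}(7)$.
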